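\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{The optimal Wasserstein contraction constant for nonlinear filters with log-concave likelihoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear diffusion is observed in discrete time through log-concave likelihoods. Whiteley bounded the Lipschitz constant, in Wasserstein distance, of the filter as a function of the initial state. We determine the best possible constant, for every drift matrix, dimension and time horizon. It is given by a finite-dimensional variational formula, is the same for all orders $1\le q\le\infty$, and is approached by Kalman filters. In the time-homogeneous case the optimal dimension-free exponential rate is expressed through a numerical radius, and the constant tends to zero exactly under a detectability condition. We also obtain the optimal bound in total variation, and almost sure forgetting of general initial laws in unweighted Wasserstein distances. The main tool is needle localization, applied to one time step after another.
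\end{abstract}

\section{Introduction}

\subsection{Setting}

Consider a signal in $\R^p$ which solves
\begin{equation}\label{eq:sde}
\dd X_t=(\alpha+\beta X_t)\dd t+\sigma\,\dd B_t ,
\end{equation}
with $\alpha\in\R^p$, real $p\times p$ matrices $\beta,\sigma$, and a standard Brownian motion $B$. Over a sampling interval $\Delta>0$ its transition kernel is $P(x,\cdot)=\mathcal N(a+Ax,Q)$, where
\[
a:=\int_0^\Delta e^{\beta t}\alpha\,\dd t,\qquad A:=e^{\beta\Delta},\qquad Q:=\int_0^\Delta e^{\beta t}\sigma\sigma^Te^{\beta^Tt}\dd t .
\]
We take $Q$ to be invertible. This covers nonzero scalar $\sigma$ and all hypoelliptic signals; remark \ref{rem:singular} settles the other cases. Given the signal, the observations $Y_0,Y_1,\dots$ are independent, and $Y_j$ has a density $g_j(X_{j\Delta},\cdot)>0$ with respect to a measure $\chi$ on a space $\mathbb Y$. For data $(y_j)_{j\ge0}$, the filter started from $x$ is
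\begin{equation}\label{eq:filter}
\pi_k(x,S):=\frac{\E_x\big[\mathbf 1_S(X_{k\Delta})\prod_{j=0}^kg_j(X_{j\Delta},y_j)\big]}{\E_x\big[\prod_{j=0}^kg_j(X_{j\Delta},y_j)\big]} .
\end{equation}

Our starting point is the main theorem of Whiteley \cite{W}. Let $\sigma$ be scalar, and let each $x\mapsto g_j(x,y_j)e^{\lambda_j\|x\|^2/2}$ be $C^2$ and log-concave, with $\lambda_j\geq0$. Then
\begin{equation}\label{eq:W}
W_q(\pi_k(x,\cdot),\pi_k(x',\cdot))\le\exp\bigg[-k\Delta\lambda_{\rm sig}-\sum_{j=1}^k\int_0^\Delta\frac{\sigma^2\lambda_j\lambda^{\min}(t)\,\dd t}{1+\sigma^2\lambda_j\int_0^t\lambda^{\max}(s)\dd s}\bigg]\|x-x'\| .
\end{equation}
Here $\lambda_{\rm sig}$ is the least eigenvalue of $-(\beta+\beta^T)/2$, and $\lambda^{\min}(t),\lambda^{\max}(t)$ are the extreme eigenvalues of $e^{\beta t}e^{\beta^Tt}$. Unlike bounds derived from minorization, such as \cite{DFMP,GW}, this estimate is unchanged by taking independent copies of the model. However, for an unstable signal it decays only when the observations are sufficiently informative. It also need not decay for a stable signal with non-normal $\beta$, and it makes no use of curvature which the likelihoods have in only some directions.

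Related results concern linear observations in continuous time. Stannat \cite{St} obtained exponential stability from convexity conditions, and Nguyen and Park \cite{NP} recently proved it for detectable linear models with non-Gaussian initial laws. Strong log-concavity of filters is propagated through a scalar Riccati recursion in \cite{PRS}. For optimizers in place of probability laws, exponential decay of sensitivity under controllability and observability is proved in \cite{SZ}. To our knowledge the optimal form of \eqref{eq:W} has not been identified.

Theorem \ref{thm:main} gives the smallest constant which can replace the exponential in \eqref{eq:W}. It allows matrix $\sigma$, matrix curvature bounds and nonsmooth likelihoods. Theorem \ref{thm:rate} computes the optimal dimension-free rate, theorem \ref{thm:tv} is the counterpart for total variation, and section \ref{sec:general} treats general initial laws.

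\subsection{Outline of the approach}

In \cite{W} the filter is written as a product of Markov kernels, and each kernel is estimated separately. We work with the conditional law of the whole path $(X_\Delta,\dots,X_{k\Delta})$. This is a Gaussian chain multiplied by one log-concave factor at each time, and its sensitivity to $x$ is described by covariances. The localization lemma of Lov\'asz and Simonovits \cite{LS} lets us replace the factors, one by one, with measures on line segments, while keeping a given covariance above a given threshold. Localizing separately at each time preserves the chain structure. The result is a chain of scalar variables, for which the Gaussian case is extremal. That last fact is of a known type, see Helffer and Sj\"ostrand \cite{HS} and Menz \cite{Me}; we give a direct proof of the version needed.

To pass from covariances to transport we couple two auxiliary Langevin diffusions whose invariant laws are the two filters. This way of proving $W_\infty$ bounds follows Khudiakova, Maas and Pedrotti \cite{KMP}. Nothing is lost in the argument, because confinement to a line is a limit of linear-Gaussian observations.

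\subsection{Notation and conventions}

We use $\|\cdot\|$ for the Euclidean and operator norms, $\succeq$ for the positive semidefinite order, $\xi^*$ for the conjugate transpose, and $\mu f$ for $\int f\dd\mu$. For $1\le q\le\infty$, $W_q(\mu,\nu)$ is the infimum of the $L^q$ norm of $\|Z-Z'\|$ over all couplings $Z\sim\mu$, $Z'\sim\nu$. These distances are lower semicontinuous under weak convergence, and $W_\infty=\lim_{q\to\infty}W_q$ \cite{GS}. For $d\geq0$, a finite nonzero measure on $\R$ is called \emph{$d$-log-concave} if it is a point mass or has a density $e^{-dt^2/2}\rho(t)$ with $\rho\geq0$ log-concave. The data $(y_j)$ are arbitrary and fixed until section \ref{sec:general}.

\section{The exact contraction constant for filters started from points}

\subsection{Main results}

\begin{assumption}\label{ass}
For each $j\geq0$ and $y\in\mathbb Y$ there are a symmetric matrix $H_j(y)\succeq0$ and a convex function $U_j(\cdot,y):\R^p\to\R$ with
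$g_j(x,y)=\exp[-\tfrac12x^TH_j(y)x-U_j(x,y)]$.
\end{assumption}

Write $H_j=H_j(y_j)$; the case considered in \cite{W} is $H_j=\lambda_jI$. Fix $k\ge1$ and set
\[
N:=Q^{-1}A,\qquad M_j:=Q^{-1}+A^TQ^{-1}A+H_j\quad(1\le j<k),\qquad M_k:=Q^{-1}+H_k .
\]
To a sequence $e=(e_0,\dots,e_k)$ of unit vectors in $\R^p$ attach the numbers
\begin{equation}\label{eq:pivots}
m_j:=e_j^TM_je_j,\qquad n_j:=e_j^TNe_{j-1},\qquad d_1:=m_1,\qquad d_j:=m_j-\frac{n_j^2}{d_{j-1}}\quad(2\le j\le k).
\end{equation}
The $d_j$ are positive, as shown in section \ref{sec:proof}. Define
\begin{equation}\label{eq:kappa}
\kappa_k:=\max_e\ \prod_{j=1}^k\frac{|n_j|}{d_j}.
\end{equation}

\begin{thm}\label{thm:main}
Under assumption \ref{ass}, for every $q\in[1,\infty]$ and $k\geq1$,
\begin{equation}\label{eq:main}
W_q(\pi_k(x,\cdot),\pi_k(x',\cdot))\le\kappa_k\|x-x'\|,\qquad\forall x,x'\in\R^p .
\end{equation}
For each signal model, each $q$ and $k$, and each choice of $H_1,\dots,H_k$, no smaller constant is valid for all likelihoods satisfying the assumption. Linear-Gaussian observations already give this value:
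\begin{equation}\label{eq:kalman}
\kappa_k=\sup_{H_1'\succeq H_1,\dots,H_k'\succeq H_k}\|\Psi_k\cdots\Psi_1\|,
\end{equation}
where $\Psi_j:=(I+S_jH_j')^{-1}A$, $S_1:=Q$ and $S_{j+1}:=Q+A(S_j^{-1}+H_j')^{-1}A^T$.
\end{thm}

For the second result suppose that assumption \ref{ass} holds with one matrix $H_j=H$ for all $j$. Put $M:=Q^{-1}+A^TQ^{-1}A+H$ and define $\gamma\geq0$ by
\begin{equation}\label{eq:gamma}
\cosh\gamma:=\min\Big\{\frac{\xi^*M\xi}{2|\xi^*N\xi|}:\ \xi\in\C^p,\ \xi^*N\xi\neq0\Big\}.
\end{equation}
Thus $1/(2\cosh\gamma)$ is the numerical radius of $M^{-1/2}NM^{-1/2}$. The minimum is at least $1$ because
\begin{equation}\label{eq:symbol}
\xi^*M\xi-2\,\mathrm{Re}(e^{-i\theta}\xi^*N\xi)=\|Q^{-1/2}(e^{i\theta}I-A)\xi\|^2+\xi^*H\xi ,\qquad\theta\in\R.
\end{equation}
Let $C_0:=0$ and $C_j:=((AC_{j-1}A^T+Q)^{-1}+H)^{-1}$ be the Kalman covariances. The pair $(A,H)$ is \emph{detectable} if $\ker H$ contains no complex eigenvector of $A$ whose eigenvalue has modulus at least $1$. Finally, let $\kappa_k^{(r)}$ be the constant \eqref{eq:kappa} for the model on $\R^{rp}$ with matrices $I_r\otimes\beta$, $I_r\otimes\sigma$ and $I_r\otimes H$. The likelihoods of that model are not required to factorize.

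\begin{thm}\label{thm:rate}
In this setting, for all $k\geq1$:

1) $\kappa_k^{(r)}\le2\|M\|\,\|C_k\|\,e^{-\gamma k}$ for every $r\ge1$;

2) $\kappa_k^{(r)}\ge(1-e^{-2\gamma})e^{-\gamma k}$ for every $r\geq2$;

3) if $(A,H)$ is detectable, then $\gamma>0$ and $\sup_k\|C_k\|<\infty$, so $\gamma$ is the optimal dimension-free exponential rate. Otherwise $\kappa_k\geq1$.
\end{thm}

\subsection{Proof of theorem \ref{thm:main}}\label{sec:proof}

Let $L$ be the symmetric matrix on $(\R^p)^k$ with quadratic form
\[
z^TLz=\sum_{j=1}^kz_j^TM_jz_j-2\sum_{j=2}^kz_j^TNz_{j-1}
=\sum_{j=1}^k\Big(\|Q^{-1/2}(z_j-Az_{j-1})\|^2+z_j^TH_jz_j\Big),
\]
where $z_0:=0$. It is positive definite. Write $L_{[l]}$ for its leading submatrix of $l\times l$ blocks. Given $e$, let $E$ be the isometry $(t_1,\dots,t_k)\mapsto(t_1e_1,\dots,t_ke_k)$. Then $J:=E^TLE$ is positive definite and tridiagonal, with diagonal $m_1,\dots,m_k$ and off-diagonal $-n_2,\dots,-n_k$. Its $j$th leading minor is $d_1\cdots d_j$. Hence all $d_j$ are positive, the maximum in \eqref{eq:kappa} exists, and Cramer's rule gives
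\begin{equation}\label{eq:cramer}
n_1(J^{-1})_{k1}=\prod_{j=1}^k\frac{n_j}{d_j},\qquad(J^{-1})_{kk}=\frac1{d_k}.
\end{equation}
Expanding the Gaussian transition densities in \eqref{eq:filter} shows that $\pi_k(x,\cdot)$ is the law of $z_k$ under
\begin{equation}\label{eq:path}
\Pi_x(\dd z)\propto\exp\Big[-\tfrac12z^TLz+z_1^TNx-\sum_{j=1}^kV_j(z_j)\Big]\dd z .
\end{equation}
Here $V_j$ is $U_j(\cdot,y_j)$ plus a linear function which does not depend on $x$. Each $V_j$ has an affine minorant, so $\Pi_x$ has Gaussian tails.

We use two known results.

\begin{lem}[Lov\'asz and Simonovits \cite{LS}]\label{lem:LS}
Let $u_1,u_2$ be lower semicontinuous, integrable functions on $\R^p$ with positive integrals. There are $c,c'\in\R^p$ and an affine function $\omega:[0,1]\to[0,\infty)$ such that
\[
\int_0^1u_i((1-t)c+tc')\,\omega(t)^{p-1}\dd t>0,\qquad i=1,2 .
\]
\end{lem}

\begin{lem}\label{lem:caff}
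Let $d>0$. A $d$-log-concave probability measure $\mu$ on $\R$ is the image of $\mathcal N(0,1)$ under a $d^{-1/2}$-Lipschitz map. Consequently $|\Cov_\mu(f,h)|\le\Lip(f)\Lip(h)/d$.
\end{lem}
\begin{proof}
The first claim is the one-dimensional case of Caffarelli's contraction theorem \cite{Ca}, and is trivial for a point mass. The second follows from the Gaussian Poincar\'e and Cauchy--Schwarz inequalities.
\end{proof}

The rest of the proof has four steps.
\begin{enumerate}
\item Proposition \ref{prop:loc} reduces covariance inequalities for measures of the form \eqref{eq:path} to the case where each $z_j$ lies on a segment.
\item Lemma \ref{lem:chain} treats that case. The recursion \eqref{eq:pivots} arises here.
\item Proposition \ref{prop:mono} deduces a monotonicity property of the log-density of the filter, and a coupling then gives \eqref{eq:main}.
\item Section \ref{sec:sharp} proves optimality and \eqref{eq:kalman}.
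\end{enumerate}

\subsection{Localization, one time step after another}

A \emph{needle} is a finite nonzero measure on $\R^p$ which is a point mass, or has a log-concave density with respect to length on a bounded segment. Given a positive definite matrix $K$ on $(\R^p)^l$, a \emph{needle measure for $K$} is a probability measure of the form
\begin{equation}\label{eq:needle}
\text{const}\cdot e^{-z^TKz/2}\,\nu_1(\dd z_1)\cdots\nu_l(\dd z_l)
\end{equation}
in which every $\nu_j$ is a needle.

\begin{prop}\label{prop:loc}
Let $f,h,\psi$ be continuous functions of polynomial growth on $(\R^p)^l$. Suppose that $\Cov_\nu(f,h)\le\nu\psi$ for every needle measure $\nu$ for $K$. Then $\Cov_\mu(f,h)\le\mu\psi$ for every probability measure
\[
\mu(\dd z)\propto\exp\Big[-\tfrac12z^TKz-\sum_{j=1}^lV_j(z_j)\Big]\dd z
\]
with convex $V_j:\R^p\to\R$.
\end{prop}

\begin{proof}
Suppose that
\begin{equation}\label{eq:violate}
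\Cov_\mu(f,h)>\mu\psi .
\end{equation}
Replace $e^{-V_j(z_j)}$ by $\rho_j(z_j):=e^{-V_j(z_j)}(1-\|z_j\|/R)_+$. By dominated convergence, \eqref{eq:violate} persists for large $R$. Now $\mu$ has the form \eqref{eq:needle} with $\nu_j(\dd z_j)=\rho_j(z_j)\dd z_j$, where $\rho_j$ is continuous, log-concave and compactly supported. We show that, once $\nu_1,\dots,\nu_{j-1}$ have been replaced by needles, $\nu_j$ can be replaced by a needle without losing \eqref{eq:violate}. After $l$ steps this contradicts the hypothesis.

Let $\mu$ be the current measure. Adding constants to $f$ and $h$ changes no covariance. We may thus assume that $h\le0$ on the compact set $\prod_i\operatorname{supp}\nu_i$ and that $\mu f=0$. Then $\mu(fh-\psi)>0$. After adding a small positive constant to $f$, we have
\begin{equation}\label{eq:two}
\mu f>0,\qquad\mu(fh-\psi)>0 .
\end{equation}
For continuous $u$ define
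\[
Tu(z_j):=\rho_j(z_j)\int u(z)e^{-z^TKz/2}\prod_{i\ne j}\nu_i(\dd z_i).
\]
The functions $Tf$ and $T(fh-\psi)$ are continuous and compactly supported, and have positive integrals by \eqref{eq:two}. Take $c,c',\omega$ from lemma \ref{lem:LS}. Let $\nu_j'$ be the image of the measure $\rho_j((1-t)c+tc')\omega(t)^{p-1}\dd t$ on $[0,1]$ under $t\mapsto(1-t)c+tc'$. It is nonzero, it is a needle, and its support lies in $\operatorname{supp}\nu_j$. The probability measure $\mu'$ obtained by putting $\nu_j'$ in place of $\nu_j$ satisfies \eqref{eq:two}, and $\mu'h\le0$. Therefore
\[
\Cov_{\mu'}(f,h)=\mu'(fh)-(\mu'f)(\mu'h)\ge\mu'(fh)>\mu'\psi .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:chain}
Let $1\le l\le k$ and let $\nu$ be a needle measure for $L_{[l]}$. Parametrize its needles by $z_j=c_j+t_je_j$ with unit vectors $e_j$, and use the notation \eqref{eq:pivots}. Under $\nu$ the law of $t_l$ is $d_l$-log-concave, and $\E[t_1\mid t_l]$ is a function of $t_l$ with Lipschitz constant at most $\prod_{j=2}^l|n_j|/d_{j-1}$.
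\end{lem}

\begin{proof}
The law of $(t_1,\dots,t_l)$ is proportional to
\[
\exp\Big[-\tfrac12\sum_{j=1}^lm_jt_j^2+\sum_{j=2}^ln_jt_jt_{j-1}\Big]\prod_{j=1}^l\bar\nu_j(\dd t_j),
\]
where the terms linear in $t$ have been absorbed into compactly supported, $0$-log-concave measures $\bar\nu_j$. Put $\varrho_1(\dd t):=e^{-m_1t^2/2}\bar\nu_1(\dd t)$ and, for $j\geq2$,
\[
Z_j(t):=\int e^{n_jts}\varrho_{j-1}(\dd s),\qquad
R_j(t,\dd s):=\frac{e^{n_jts}\varrho_{j-1}(\dd s)}{Z_j(t)},\qquad
\varrho_j(\dd t):=e^{-m_jt^2/2}Z_j(t)\bar\nu_j(\dd t).
\]
The joint law is then proportional to $\varrho_l(\dd t_l)R_l(t_l,\dd t_{l-1})\cdots R_2(t_2,\dd t_1)$.

The measure $\varrho_1$ is $d_1$-log-concave. If $\varrho_{j-1}$ is $d_{j-1}$-log-concave, then so is each $R_j(t,\cdot)$. Lemma \ref{lem:caff} then gives, for Lipschitz $f$,
\[
(\log Z_j)''(t)=n_j^2\Cov_{R_j(t,\cdot)}(s,s)\le\frac{n_j^2}{d_{j-1}},\qquad
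|(R_jf)'(t)|=|n_j\Cov_{R_j(t,\cdot)}(f(s),s)|\le\frac{|n_j|}{d_{j-1}}\Lip(f).
\]
The first bound shows that $\varrho_j$ is $d_j$-log-concave, which completes the induction. Iterating the second bound, starting from $f(s)=s$, gives the Lipschitz estimate.
\end{proof}

\subsection{From covariances to couplings}

By \eqref{eq:path}, $\pi_k(x,\dd u)\propto e^{-F(x,u)-V_k(u)}\dd u$, where $F(x,u):=\tfrac12u^TM_ku-\Lambda(x,u)$. Here $\Lambda(x,u):=u^TNx$ if $k=1$, and for $k\geq2$
\begin{equation}\label{eq:Lambda}
\Lambda(x,u):=\log\int_{(\R^p)^{k-1}}\exp\Big[z_1^TNx+u^TNz_{k-1}-\tfrac12z^TL_{[k-1]}z-\sum_{j<k}V_j(z_j)\Big]\dd z .
\end{equation}
The function $F$ is smooth and does not involve $V_k$. Let $\delta:=\min_ed_k>0$.

\begin{prop}\label{prop:mono}
We have $\delta I\preceq\nabla^2_{uu}F\preceq M_k$. Moreover, for all $x,u,v,w\in\R^p$ with $\|w\|\ge\kappa_k\|v\|$,
\begin{equation}\label{eq:mono}
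w^T\big(\nabla_uF(x+v,u+w)-\nabla_uF(x,u)\big)\ge\delta\|w\|\big(\|w\|-\kappa_k\|v\|\big).
\end{equation}
\end{prop}

\begin{proof}
Since $\Lambda$ is convex in $u$, $\nabla^2_{uu}F\preceq M_k$. It suffices to prove that, at every point and whenever $\|w\|\ge\kappa_k\|v\|$,
\begin{equation}\label{eq:D}
D:=w^T\big(\nabla^2_{uu}F\,w+\nabla^2_{ux}F\,v\big)\ge\delta\|w\|\big(\|w\|-\kappa_k\|v\|\big).
\end{equation}
Indeed, the case $v=0$ is the lower Hessian bound, and integration along $s\mapsto(x+sv,u+sw)$ gives \eqref{eq:mono}.

Write $v=\|v\|e_0$ and $w=\|w\|e_k$ with unit vectors $e_0,e_k$. If $k=1$, then $D=d_1\|w\|^2-n_1\|w\|\|v\|$ and \eqref{eq:D} is immediate. If $k\geq2$, differentiating \eqref{eq:Lambda} gives
\[
D=m_k\|w\|^2-\Cov_\mu(f,f+h),\qquad f(z):=w^TNz_{k-1},\quad h(z):=z_1^TNv,
\]
where $\mu$ is the probability measure proportional to the integrand in \eqref{eq:Lambda}. Let $\nu$ be any needle measure for $L_{[k-1]}$, with directions $e_1,\dots,e_{k-1}$. On its support, $f=\|w\|n_kt_{k-1}$ and $h=\|v\|n_1t_1$ up to additive constants. By lemmas \ref{lem:caff} and \ref{lem:chain},
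\begin{align*}
\Cov_\nu(f,f+h)&\le\|w\|^2\frac{n_k^2}{d_{k-1}}+\|w\|\|v\|\frac{|n_1\cdots n_k|}{d_1\cdots d_{k-1}}\\
&\le(m_k-d_k)\|w\|^2+d_k\kappa_k\|w\|\|v\|\\
&\le m_k\|w\|^2-\delta\|w\|\big(\|w\|-\kappa_k\|v\|\big).
\end{align*}
The last expression does not depend on $\nu$. By proposition \ref{prop:loc} with constant $\psi$, it also bounds $\Cov_\mu(f,f+h)$. This proves \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Let $q<\infty$, and suppose first that $V_k$ has a Lipschitz gradient. Consider
\[
\dd Z_t=-\big(\nabla_uF(x,Z_t)+\nabla V_k(Z_t)\big)\dd t+\sqrt2\,\dd B_t ,
\]
and let $Z'$ solve the same equation with $x'$ in place of $x$ and the same Brownian motion. The drifts are globally Lipschitz, and the invariant laws are $\pi_k(x,\cdot)$ and $\pi_k(x',\cdot)$. Start the two processes from these laws, independently of each other and of $B$.

Put $v:=x'-x$. The difference $w_t:=Z_t'-Z_t$ has $C^1$ paths. By \eqref{eq:mono} and convexity of $V_k$,
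\[
\frac{\dd}{\dd t}\|w_t\|\le-\delta\big(\|w_t\|-\kappa_k\|v\|\big)\qquad\text{whenever }\|w_t\|>\kappa_k\|v\| .
\]
Hence $\|w_t\|\le\kappa_k\|v\|+e^{-\delta t}\|w_0\|$. For each $t$ the pair $(Z_t,Z_t')$ couples the two filters. Taking $L^q$ norms and letting $t\to\infty$ gives \eqref{eq:main}.

For general $V_k$, apply this to the Moreau envelopes $V_k^\varepsilon(u):=\inf_{u'}\{V_k(u')+\|u-u'\|^2/(2\varepsilon)\}$. They are convex, have Lipschitz gradients, and increase to $V_k$ as $\varepsilon\downarrow0$. For $\varepsilon\leq1$ the unnormalized densities are dominated by the integrable function $e^{-F(x,\cdot)-V_k^1}$, so the corresponding laws converge in total variation. Lower semicontinuity of $W_q$ gives \eqref{eq:main}. Finally let $q\to\infty$.
\end{proof}

\subsection{Optimality}\label{sec:sharp}

Let $H_j'\succeq H_j$, and observe $(H_j')^{1/2}X_{j\Delta}$ in standard Gaussian noise. These likelihoods satisfy assumption \ref{ass} with the matrices $H_j$. The filter is Gaussian, and its covariance does not depend on $x$. By the Kalman recursion its mean is an affine function of $x$ with linear part $\Psi_k\cdots\Psi_1$. The $W_q$ distance between two translates of a measure is the length of the translation, so for every $q$,
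\[
W_q(\pi_k(x,\cdot),\pi_k(x',\cdot))=\|\Psi_k\cdots\Psi_1(x-x')\| .
\]
By \eqref{eq:main}, the supremum in \eqref{eq:kalman} is at most $\kappa_k$.

Conversely, fix $e$ and choose $H_j'=H_j+s(I-e_je_j^T)$ with $s>0$. The path law \eqref{eq:path} is then Gaussian with precision $L_s=L+s(I-EE^T)$, and so $\Psi_k\cdots\Psi_1=(L_s^{-1})_{k1}N$. Block inversion with respect to the range of $E$ and its orthogonal complement gives
\begin{equation}\label{eq:limit}
\lim_{s\to\infty}L_s^{-1}=EJ^{-1}E^T .
\end{equation}
By \eqref{eq:cramer}, $\Psi_k\cdots\Psi_1e_0\to\big(\prod_jn_j/d_j\big)e_k$. Taking $e$ to be a maximizer in \eqref{eq:kappa} completes the proof of theorem \ref{thm:main}.\qed

\begin{rem}
The proof of \eqref{eq:main} used $H_j\succeq0$ only to ensure that $L$ is positive definite. The bound therefore holds for arbitrary symmetric $H_j$ with that property, which admits likelihoods that are not log-concave. The property cannot be dropped, since without it the denominator in \eqref{eq:filter} is infinite when all $U_j=0$.
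\end{rem}

\begin{rem}\label{rem:singular}
If $Q=0$ the filter is a point mass and the best constant is $\|A^k\|$. If $Q$ is singular and nonzero, no finite constant serves for all likelihoods. To see this, take unit vectors $u$ in the range of $Q$ and $u'$ orthogonal to that range. The range is $A$-invariant, so $u'^TX_{k\Delta}$ is a deterministic, nonconstant affine function of $x$. Start from Gaussian likelihoods and multiply the last one by $\exp[-(u^Tz-s\,u'^Tz)^2/2]$. This acts as a Gaussian observation of $u^TX_{k\Delta}$ with observed value $s\,u'^TX_{k\Delta}$. Its Kalman gain is nonzero and independent of $s$, so the derivative of the filter mean with respect to $x$ is unbounded as $s\to\infty$.
\end{rem}

\subsection{Proof of theorem \ref{thm:rate}}

The upper bound uses exponential weights in the manner of Combes and Thomas \cite{CT}. Write $c:=\cosh\gamma$, so that
\begin{equation}\label{eq:nr}
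2c\,|\xi^*N\xi|\le\xi^*M\xi,\qquad\forall\xi\in\C^p .
\end{equation}

\emph{Part 1).} Inequality \eqref{eq:nr} can be summed over blocks. Hence $\gamma$, like $\|M\|$ and $\|C_k\|$, is the same for all $r$, and we may take $r=1$. For $\zeta_0,\dots,\zeta_k\in\R^p$, apply \eqref{eq:nr} to $\xi(\theta)=\sum_j\zeta_je^{ij\theta}$ and integrate over $\theta$. Parseval's identity gives
\[
2c\sum_{j=1}^k\zeta_j^TN\zeta_{j-1}=\frac{2c}{2\pi}\int_0^{2\pi}e^{i\theta}\xi(\theta)^*N\xi(\theta)\,\dd\theta\le\sum_{j=0}^k\zeta_j^TM\zeta_j .
\]
Fix $e$ and take $\zeta_j=s_je_j$. For all real $s_0,\dots,s_k$ we get
\begin{equation}\label{eq:form}
2c\sum_{j=1}^kn_js_js_{j-1}\le\|M\|(s_0^2+s_k^2)+\sum_{j=1}^{k-1}m_js_j^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:tau}
\tau:=\frac{|n_1\cdots n_k|}{d_1\cdots d_{k-1}}\le2\|M\|e^{-\gamma k}.
\end{equation}
For $k=1$, \eqref{eq:form} gives $c|n_1|\le\|M\|$, which suffices because $c\geq e^\gamma/2$. For $k\ge2$, put $t_0=1$ and $t_k=0$, and solve
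\[
m_jt_j=n_jt_{j-1}+n_{j+1}t_{j+1},\qquad1\le j\le k-1 .
\]
Cramer's rule gives $\tau=|n_kt_{k-1}|$. Multiply the $j$th equation by $e^{2\gamma j}t_j$ and sum. With $s_j:=e^{\gamma j}t_j$ for $1\le j\le k-1$, the result is
\[
\sum_{j=1}^{k-1}m_js_j^2=e^\gamma n_1s_1+2c\sum_{j=2}^{k-1}n_js_js_{j-1}.
\]
Insert this in \eqref{eq:form} with $s_0=e^\gamma/(2c)$ and $s_k=\pm s_0$. After cancellation, $c|n_ks_{k-1}|\le\|M\|s_0$. Hence $\tau\le\|M\|e^{2\gamma}e^{-\gamma k}/(2c^2)$, which implies \eqref{eq:tau}.

Next, $EJ^{-1}E^T\preceq L^{-1}$, because $L^{1/2}EJ^{-1}E^TL^{1/2}$ is an orthogonal projection. The last diagonal block of $L^{-1}$ is the Kalman covariance $C_k$. So \eqref{eq:cramer} gives
\begin{equation}\label{eq:dk}
1/d_k\le\|C_k\| .
\end{equation}
Since $\kappa_k=\max_e\tau/d_k$, part 1) follows.

\emph{Part 2).} It is enough to treat $r=2$ and $\gamma>0$. Identify $\R^{2p}$ with $\C^p$, with inner product $\mathrm{Re}(u^*v)$. Let $\xi$ be a unit minimizer in \eqref{eq:gamma}, write $\xi^*N\xi=ne^{i\theta}$ with $n>0$, and take $e_j=e^{ij\theta}\xi$. Then $n_j=n$ and $m_j\le2cn$ for all $j$. Induction in \eqref{eq:pivots} gives $d_j\le n\sinh((j+1)\gamma)/\sinh(j\gamma)$. Therefore
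\[
\kappa_k^{(2)}\ge\frac{\sinh\gamma}{\sinh((k+1)\gamma)}\ge(1-e^{-2\gamma})e^{-\gamma k}.
\]

\emph{Part 3).} If $\gamma=0$, then \eqref{eq:symbol} produces $\xi\neq0$ with $A\xi=e^{i\theta}\xi$ and $H\xi=0$. Detectability thus implies $\gamma>0$. That it also implies boundedness of the Kalman covariances is classical \cite[Sec.~4.4]{AM}. If detectability fails, take $\xi\neq0$ with $H\xi=0$ and $A\xi=\zeta\xi$, $|\zeta|\geq1$. For $H_j'=H$ we have $\Psi_j\xi=\zeta\xi$ for all $j$, so $\kappa_k\geq1$ by \eqref{eq:kalman}.\qed

\subsection{Discussion of theorems \ref{thm:main} and \ref{thm:rate}}

\subsubsection{Closed forms and comparison with the earlier bound}

Gaussian likelihoods are smooth, so \eqref{eq:kalman} shows that $\kappa_k$ never exceeds the constant in \eqref{eq:W}. To see the size of the gain, let $\sigma>0$ be scalar, $H_j=\lambda_jI$, and $\beta$ normal. The matrices $Q,N,M_j$ are then diagonal in an orthonormal eigenbasis of $\beta$. For an eigenvalue with real part $b$, the moduli of the entries of $Q$, $N$, $M_j$ ($j<k$) and $M_k$ are respectively
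\begin{equation}\label{eq:modes}
Q_b:=\sigma^2\frac{e^{2b\Delta}-1}{2b},\qquad\frac{b}{\sigma^2\sinh(b\Delta)},\qquad\frac{2b\coth(b\Delta)}{\sigma^2}+\lambda_j,\qquad\frac1{Q_b}+\lambda_k ,
\end{equation}
read by continuity at $b=0$. Let $b_*$ be the least of the values $|b|$. When $\lambda_j=\lambda$ for all $j$, \eqref{eq:gamma} becomes
\begin{equation}\label{eq:normal}
\cosh\gamma=\cosh(b_*\Delta)+\frac{\sigma^2\lambda}{2}\,\frac{\sinh(b_*\Delta)}{b_*}\ \ge\ 1+\frac{\sigma^2\lambda\Delta}2 .
\end{equation}
For a Brownian signal and small $\varepsilon=\sigma^2\lambda\Delta$, the optimal rate per step is thus asymptotic to $\sqrt\varepsilon$, whereas \eqref{eq:W} gives $\log(1+\varepsilon)$.

Take $e_0$ in a real invariant line or plane belonging to an eigenvalue with real part $b$, and put $e_j=e^{-b\Delta}Ae_{j-1}$. Then $n_j$ and $m_j$ take the values in \eqref{eq:modes}. Choosing $|b|=b_*$ shows that in the present case part 2) of theorem \ref{thm:rate} also holds for $r=1$. In general we claim only that the rate for $r=1$ is at least $\gamma$ under detectability; the exact constant is still \eqref{eq:kappa}.

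Suppose further that the largest real part, $b=-\lambda_{\rm sig}$, satisfies $|b|=b_*$. This holds if $\lambda_{\rm sig}\geq0$ or $p=1$. The sequence $e$ just described then maximizes every $|n_j|$ and minimizes every $m_j$, and hence minimizes every $d_j$. So $\kappa_k$ equals the constant of the scalar Kalman filter with drift $b$:
\[
\kappa_k=\prod_{j=1}^k\frac{e^{b\Delta}}{1+\lambda_jS_j},\qquad S_1=Q_b,\qquad S_{j+1}=Q_b+\frac{e^{2b\Delta}S_j}{1+\lambda_jS_j}.
\]
For $p=1$, the constant in \eqref{eq:W} is this product with each $S_j$ lowered to $Q_b$.

In general the supremum in \eqref{eq:kalman} is not attained at $H_j'=H_j$, so more informative observations can increase the dependence on $x$. For example, with $k=1$, $\beta=0$, $H_1=0$ and $Q=\mathrm{diag}(1,4)$, the choice $H_1'=0$ gives $1$, while $\kappa_1=\max_{\|u\|=1}\|Q^{-1}u\|/(u^TQ^{-1}u)=5/4$.

\subsubsection{The optimal bound in total variation}

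Let $\Phi$ be the standard normal distribution function, and put
\[
\iota_k:=\max_e\ \sqrt{d_k}\,\prod_{j=1}^k\frac{|n_j|}{d_j}.
\]
In the setting of theorem \ref{thm:rate}, \eqref{eq:tau} and \eqref{eq:dk} give the dimension-free estimate $\iota_k\le2\|M\|\,\|C_k\|^{1/2}e^{-\gamma k}$.

\begin{thm}\label{thm:tv}
Under assumption \ref{ass}, with the supremum taken over Borel sets,
\[
\sup_S|\pi_k(x,S)-\pi_k(x',S)|\le2\Phi\big(\iota_k\|x-x'\|/2\big)-1 .
\]
For each value of $\|x-x'\|$ the bound is approached by linear-Gaussian models.
\end{thm}

We prove a gradient estimate of the form introduced for diffusion semigroups in \cite{BL}. A comparable Gaussian comparison for Lipschitz perturbations of a strongly convex potential appears in \cite{GLL}.

\begin{proof}
Write $\iota=\iota_k$, and let $G$ be standard normal. We first recall a known fact, cf.\ \cite{Ha}: if $\ell$ is $\iota$-Lipschitz and $\E\ell(G)=0$, then
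\begin{equation}\label{eq:cx}
\E(\ell(G)-\iota s)_+\le\iota\,\E(G-s)_+,\qquad\forall s\in\R .
\end{equation}
Indeed, for a scalar Brownian motion $B$, the Clark--Ocone formula gives $\ell(B_1)=\int_0^1u_t\dd B_t$ with $|u_t|\le\iota$. Add $\int_0^1(\iota^2-u_t^2)^{1/2}\dd B_t'$, with $B'$ an independent Brownian motion. The sum has law $\mathcal N(0,\iota^2)$, and its conditional mean given $B$ is $\ell(B_1)$. Jensen's inequality gives \eqref{eq:cx}.

Let $f:\R^p\to(0,1)$ be continuous and put $\vartheta(x):=\int f(u)\pi_k(x,\dd u)$. By \eqref{eq:path}, for a unit vector $e_0$,
\[
e_0^T\nabla\vartheta(x)=\Cov_{\Pi_x}(f(z_k),h),\qquad h(z):=z_1^TNe_0 .
\]
Let $\nu$ be a needle measure for $L$. By lemmas \ref{lem:caff} and \ref{lem:chain}, we can realize $t_k$ as a function of $G$ so that $\E[h\mid t_k]-\nu h=\ell(G)$ with $\Lip(\ell)\le\iota$. Since $0\le f\le1$, \eqref{eq:cx} yields, for every $s$,
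\[
\Cov_\nu(f(z_k),h)\le\iota s\,\nu(f(z_k))+\E(\ell(G)-\iota s)_+\le\nu\psi,\qquad\psi(z):=\iota\big(sf(z_k)+\E(G-s)_+\big).
\]
By proposition \ref{prop:loc}, $\Cov_{\Pi_x}(f(z_k),h)\le\Pi_x\psi$. Now $\E(G-s)_+=\Phi'(s)-s\Phi(-s)$. Choosing $s=-\Phi^{-1}(\vartheta(x))$ gives $\|\nabla\vartheta\|\le\iota\,\Phi'(\Phi^{-1}(\vartheta))$. Thus $\Phi^{-1}\circ\vartheta$ is $\iota$-Lipschitz. A centred interval has the largest Gaussian measure among intervals of its length, so $|\vartheta(x)-\vartheta(x')|\le2\Phi(\iota\|x-x'\|/2)-1$. Taking the supremum over $f$ proves the bound.

For sharpness, use the models of section \ref{sec:sharp} with a sequence $e$ attaining $\iota_k$ and with $x-x'$ parallel to $e_0$. Under the two filters, $e_k^Tz_k$ is Gaussian with a common variance. By \eqref{eq:cramer} and \eqref{eq:limit}, this variance tends to $1/d_k$ and the distance between the means tends to $\|x-x'\|\prod_j|n_j|/d_j$.
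\end{proof}

\subsubsection{Examples}

\paragraph{Strongly log-concave likelihoods.} If $H=\lambda I$ with $\lambda>0$, then $(A,H)$ is detectable for every $\beta$. The filter forgets $x$ exponentially fast, uniformly in the data, at every signal-to-noise ratio.

\paragraph{Stochastic volatility and generalized linear models.} For these models, and for the spike-train model discussed in \cite{W}, one takes $H=0$. Detectability then means that all eigenvalues of $\beta$ have negative real part. This replaces the stronger condition $\lambda_{\rm sig}>0$ needed in \eqref{eq:W}. The same conclusion holds for nonsmooth likelihoods, such as those of linear observations in Laplace noise.

\paragraph{Tracking.} Let the state consist of a position and a velocity in $\R^r$, the velocity being a Brownian motion. Suppose the likelihoods are $\lambda$-strongly log-concave functions of the position alone. Although $\sigma$ and $H$ are singular, $Q$ is invertible and $(A,H)$ is detectable. Theorems \ref{thm:rate} and \ref{thm:tv} give exponential forgetting in $W_\infty$ and in total variation, with rate and prefactor independent of $r$.

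\section{General initial distributions}\label{sec:general}

Let $\varphi_{j,k}(x):=\E_x\big[\prod_{i=j}^kg_i(X_{(i-j)\Delta},y_i)\big]$. When $\mu\varphi_{0,k}<\infty$, the filter with initial law $\mu$ is
\[
\pi_k^\mu=\int\mu_{0,k}(\dd x)\,\pi_k(x,\cdot),\qquad\mu_{0,k}(\dd x):=\frac{\varphi_{0,k}(x)\mu(\dd x)}{\mu\varphi_{0,k}} .
\]
Theorem \ref{thm:main} and convexity of optimal transport costs \cite[Thm.~4.8]{Vi} give
\begin{equation}\label{eq:mix}
W_q(\pi_k^\mu,\pi_k^\nu)\le\kappa_kW_q(\mu_{0,k},\nu_{0,k}).
\end{equation}
In particular, if $\mu$ and $\nu$ are supported in one set of diameter $R$, then $W_\infty(\pi_k^\mu,\pi_k^\nu)\le R\kappa_k$ for all data.

To handle the dependence on $k$ of the last factor in \eqref{eq:mix}, \cite{W} uses weighted Wasserstein distances and a further hypothesis, numbered there as Assumption 2. It reads as follows, with $g_j=g_j(\cdot,y_j)$.
\begin{itemize}
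\item[(A2)] For some initial law $\mu_0$, with $\eta_0:=\mu_0$ and $\eta_j:=\pi_{j-1}^{\mu_0}P$, the functions $\varphi_{j,k}/\eta_j\varphi_{j,k}$ converge pointwise as $k\to\infty$ to positive $C^2$ functions $\phi_j$ satisfying $g_jP\phi_{j+1}=(\eta_jg_j)\phi_j$.
\end{itemize}
Whether (A2) follows from the contraction estimate is left open in \cite{W}. For data generated by the model, the weights can be dispensed with and (A2) is automatic.

\begin{thm}\label{thm:general}
Let assumption \ref{ass} hold, and let the data be generated by the model from an arbitrary initial law.

1) If $1\le q<\infty$ and $\mu,\nu$ have finite $q$th moments, then almost surely there is $K<\infty$ such that $W_q(\pi_k^\mu,\pi_k^\nu)\le K\kappa_k$ for all $k\geq1$.

2) If the likelihoods are $C^2$ in $x$, then (A2) holds almost surely.
\end{thm}

\begin{proof}
For any law of $X_{j\Delta}$, the pair $(Y_j,X_{(j+1)\Delta})$ has a strictly positive density with respect to the product of $\chi$ and Lebesgue measure. The conditional law of $(Y_i)_{i>j}$ given this pair does not involve the law of $X_{j\Delta}$. Hence the laws of $(Y_i)_{i\geq j}$ arising from different laws of $X_{j\Delta}$ are mutually absolutely continuous. This is a standard observation, cf.\ \cite[Remark 3.8]{vH}.

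1) When $X_0\sim\mu$, the sequence $\int\|x\|^q\mu_{0,k}(\dd x)=\E[\|X_0\|^q\mid Y_0,\dots,Y_k]$ is almost surely well defined. It is a nonnegative martingale, so it is almost surely bounded. By absolute continuity it is almost surely well defined and bounded under every initial law. The same holds for $\nu$. Thus $\sup_kW_q(\mu_{0,k},\nu_{0,k})<\infty$ almost surely, and \eqref{eq:mix} applies.

2) For fixed $j$ and $x$, the quantities $r_{j,k}(x):=\varphi_{j,k}(x)/\varphi_{j,k}(0)$ are the likelihood ratios of two equivalent laws along a filtration. They therefore converge almost surely to a limit in $(0,\infty)$. Work on the event where this holds for all $j$ and all rational $x$. The functions $\log r_{j,k}$ are concave by Pr\'ekopa's theorem \cite{Pr}, so they converge locally uniformly to a finite limit \cite[Thm.~10.8]{Ro}. They vanish at $0$ and are bounded on the unit ball uniformly in $k$. Concavity then gives $\sup_kr_{j,k}(x)\le e^{c_j(1+\|x\|)}$ for some $c_j<\infty$.

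Take $\mu_0=\delta_0$. Each $\eta_j$ and each $P(x,\cdot)$ has Gaussian tails. By dominated convergence, $\phi_j=\lim_kr_{j,k}/\eta_jr_{j,k}$ exists and is positive. The identity in (A2) holds for the approximating functions when $k>j$, and passes to the limit for the same reason. Since $P\phi_{j+1}$ is smooth, the identity shows that $\phi_j\in C^2$.
\end{proof}

\subsection*{Example: a random walk in Gaussian noise}

Take $p=1$, $\alpha=\beta=0$, $\sigma=1$ and $g_j(x,y)\propto e^{-(x-y)^2/2}$, with $H_j=1$. The mean of $\pi_k(x,\cdot)$ has slope $\kappa_k>0$ in $x$, and $\kappa_k$ decays exponentially. This model shows that two natural strengthenings of theorem \ref{thm:general} are false.

First, there is no bound in terms of $W_q(\mu,\nu)$ alone. Let all $y_j=0$, let $\mu=(\delta_{-R}+\delta_R)/2$, and let $\nu$ be the translate of $\mu$ by $1$, so that $W_\infty(\mu,\nu)=1$. Since $\varphi_{0,k}(x)\propto e^{-sx^2/2}$ for some $s\geq1$, the measure $\nu_{0,k}$ has mass at most $e^{-2R}$ at $R+1$. The filter $\pi_k^\mu$ has mean $0$. Hence, for fixed $k$, $W_1(\pi_k^\mu,\pi_k^\nu)\geq\kappa_k(R-1-o(1))$ as $R\to\infty$.

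Second, neither part of the theorem extends to arbitrary data. The Kalman gains for $\mu=\delta_0$ and $\nu=\mathcal N(0,1)$ differ at every step. Also, $\log(\varphi_{0,k}(1)/\varphi_{0,k}(0))$ is affine in $y_k$ with slope $\kappa_k$. We can therefore choose $y_1,y_2,\dots$ successively so large that $W_1(\pi_k^\mu,\pi_k^\nu)\geq k$ and $\varphi_{0,k}(1)/\varphi_{0,k}(0)\geq k$ for all $k$. For these data (A2) fails, although the filters started from points contract exponentially.

\end{document}
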